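\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The Pohozaev identity via mollification]{The Pohozaev identity for higher order fractional Laplacians via mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplacian, Pohozaev identity, mollification.}

\begin{abstract}
We give a short proof of the Pohozaev identity of Ros-Oton and Serra for $(-\Delta)^s$, $s>1$, in bounded smooth domains.
We apply the scaling identity in $\R^n$ to a mollification of the solution, and the boundary term appears by dominated convergence in a thin strip around the boundary.
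From regularity theory we need only that $u/d^s$ is continuous up to the boundary.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $\Omega\subset\R^n$, $n\geq1$, be a bounded smooth domain, and let $s>1$.
We study real-valued solutions $u\in H^s(\R^n)$ of
\begin{equation}\label{eq}
\left\{\begin{array}{rcll}
(-\Delta)^s u&=&g&\textrm{in }\Omega\\
u&=&0&\textrm{in }\R^n\setminus\Omega,
\end{array}\right.
\end{equation}
where $g\in L^\infty(\Omega)$.
The operator $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$, and the equation holds in the sense of distributions.
Our purpose is to give a short proof of the Pohozaev identity for this problem.

The identity goes back to Pohozaev \cite{P} for $s=1$ and to Pucci and Serrin \cite{PS} for integers $s\geq2$.
Ros-Oton and Serra discovered its fractional version, first for $s\in(0,1)$ \cite{RS1} and then for $s>1$ \cite{RS2}.
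They determine the logarithmic singularity of $(-\Delta)^{s/2}u$ along $\partial\Omega$, use it to differentiate a dilation integral in star-shaped domains, and reach general domains by localization.
For $s>1$ they also approximate $g$ by smooth functions, and find the constant from an explicit solution in a ball.

Several other proofs are now available for $s\in(0,1)$.
Grubb \cite{G2} factorizes the operator within a pseudodifferential calculus; she has also obtained Green's formulas for all $s>0$ by pseudodifferential methods \cite{G3}.
Dipierro, Ros-Oton, Serra, and Valdinoci \cite{DRSV} prove an integration by parts formula in half-spaces and transfer it to domains through the H\"older regularity of the solution divided by a power of the distance.
Djitte, Fall, and Weth \cite{DFW1,DFW2} cut $u$ off near $\partial\Omega$ and compute the limit of the resulting commutator.
Ortega \cite{O}, who also treats the fractional $p$-Laplacian, compares $u$ with a deformation of itself and uses interior estimates to show that the energy defect concentrates on $\partial\Omega$.

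Throughout, $d(x)=\dist(x,\R^n\setminus\Omega)$, and $\nu$ is the outward unit normal to $\partial\Omega$.
The boundary term of the identity makes sense thanks to the following regularity theorem.
It is the only result that we quote.

\begin{thm}[{Grubb \cite[Theorem 4]{G1}}]\label{thGrubb}
Let $\Omega$ be a bounded smooth domain and $s>0$.
If $u\in H^s(\R^n)$ solves \eqref{eq} with $g\in L^\infty(\Omega)$, then $u/d^s$ extends continuously from $\Omega$ to $\overline\Omega$.
\end{thm}

In \cite{G1,RS2} the function $d$ is smoothed away from $\partial\Omega$, which affects none of the statements made here.
The proof in \cite{RS2} also starts from Grubb's theorem, but in a stronger form that includes H\"older estimates and $C^\infty$ regularity.

The result that we prove is the main theorem of \cite{RS2}.

\begin{thm}\label{main}
Let $\Omega$ be a bounded smooth domain and $s>1$.
Suppose that $u\in H^s(\R^n)$ vanishes outside $\Omega$ and that $(-\Delta)^su\in L^\infty(\Omega)$.
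Then $u/d^s$ extends continuously to $\overline\Omega$, and
\begin{equation}\label{poh}
\begin{split}
\int_\Omega(x\cdot\nabla u)(-\Delta)^su\,dx={}&\frac{2s-n}{2}\int_\Omega u(-\Delta)^su\,dx\\
&-\frac{\Gamma(1+s)^2}{2}\int_{\partial\Omega}\left(\frac{u}{d^s}\right)^2(x\cdot\nu)\,d\sigma.
\end{split}
\end{equation}
\end{thm}

The closest earlier argument is that of \cite{DFW1,DFW2}, and we keep its plan: write an exact identity for compactly supported approximations of $u$, and find the boundary term in a shrinking layer.
The difference is that we approximate by \emph{convolution} instead of by a cutoff.
A cutoff calls for a fractional product rule, and \cite{DFW2} uses H\"older and gradient bounds for $u/d^s$ to control the terms that arise.
Convolution commutes with $(-\Delta)^s$.
Away from $\partial\Omega$ we can therefore let the operator act on $u$, where it gives $g$, and near $\partial\Omega$ we can let it act on the mollifier, where it gives a fixed integrable kernel.
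Both limits then follow from dominated convergence, and no singular integral of $u$ has to be estimated.
All orders $s$ and all smooth domains are handled at once, with $g$ merely bounded.

Two other ideas are borrowed.
Mollifying a solution in order to find the defect in a conservation law is familiar from work on Onsager's conjecture \cite{CET,DR}.
To compute the constant we use the Wiener--Hopf factorization $|\tau|^{2s}=(i\tau)^s(-i\tau)^s$, a one-dimensional case of the factorizations in \cite{G1,G2}, together with the Fourier transform of $t_+^se^{-at}$, which serves the same purpose in \cite{O}.

Theorem \ref{main} yields the other two identities of \cite{RS2} in the usual way.

\begin{cor}\label{parts}
If $u$ and $w$ satisfy the hypotheses of Theorem \ref{main}, then for $i=1,\dots,n$,
\[\int_\Omega\bigl\{w_{x_i}(-\Delta)^su+u_{x_i}(-\Delta)^sw\bigr\}\,dx=-\Gamma(1+s)^2\int_{\partial\Omega}\frac{u}{d^s}\,\frac{w}{d^s}\,\nu_i\,d\sigma.\]
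\end{cor}

\begin{cor}\label{semilinear}
Let $f$ be continuous and $F(t)=\int_0^tf$.
Every bounded solution $u\in H^s(\R^n)$ of \eqref{eq} with $g=f(u)$ satisfies
\[(2s-n)\int_\Omega uf(u)\,dx+2n\int_\Omega F(u)\,dx=\Gamma(1+s)^2\int_{\partial\Omega}\left(\frac{u}{d^s}\right)^2(x\cdot\nu)\,d\sigma.\]
\end{cor}

\begin{rem}
The assumption $s>1$ enters only to guarantee that $\nabla u\in L^1(\R^n)$.
Thus the same proof gives \eqref{poh} for $0<s\leq1$ whenever $u$ has this property.
\end{rem}

Section \ref{sec2} sets up the mollification and states the two facts on which the proof rests, Proposition \ref{strip} and Lemma \ref{constant}.
The proposition is proved in Section \ref{sec3}, and the identities in Section \ref{sec4}.
The Appendix contains the computation behind the lemma.

\section{Ingredients of the proof}\label{sec2}

Write
\[Aw=x\cdot\nabla w+\frac{n-2s}{2}\,w.\]
The symmetric quadratic form $\int_{\R^n}w(-\Delta)^sw$ is unchanged when $w$ is replaced by $\lambda^{(n-2s)/2}w(\lambda\,\cdot)$.
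Differentiating at $\lambda=1$ gives the scaling identity
\begin{equation}\label{scaling}
\int_{\R^n}Aw\,(-\Delta)^sw\,dx=0\qquad\textrm{for all }w\in C^\infty_c(\R^n).
\end{equation}

Fix a radial function $\rho\in C^\infty_c(B_1)$ with $\rho\geq0$ and $\int\rho=1$.
We will apply \eqref{scaling} to
\[u_\eps=\rho_\eps*u,\qquad\textrm{where}\quad\rho_\eps=\eps^{-n}\rho(\cdot/\eps).\]

The kernel $K=(-\Delta)^s\rho$ is smooth and radial, and
\begin{equation}\label{decay}
|K(z)|\leq C(1+|z|)^{-n-2s}.
\end{equation}
For integer $s$ this is clear.
Otherwise, let $s=k+\theta$ with $k$ an integer and $\theta\in(0,1)$.
For $|z|>2$ we have $(-\Delta)^\theta\rho(z)=-c_{n,\theta}\int\rho(\zeta)|z-\zeta|^{-n-2\theta}d\zeta$, and applying $(-\Delta)^k$ under the integral sign gives \eqref{decay}.

In particular $(1+|z|)^sK(z)$ is integrable, so we may define, for $t\in\R$,
\begin{equation}\label{profiles}
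U(t)=\int_{\R^n}\rho(z)\,(t+z_n)_+^s\,dz,\qquad W(t)=\int_{\R^n}K(z)\,(t+z_n)_+^s\,dz.
\end{equation}
These two profiles describe $u_\eps$ and $(-\Delta)^su_\eps$ within distance $\eps$ of the boundary.

\begin{prop}\label{strip}
Let $u$ be as in Theorem \ref{main}, and let $v=u/d^s\in C(\overline\Omega)$.
For $y\in\partial\Omega$ and $|t|\leq1$, set $x=y-\eps t\nu(y)$.
Then, as $\eps\downarrow0$,
\begin{align*}
\eps^{-s}u_\eps(x)&\longrightarrow v(y)\,U(t),\\
\eps^{1-s}\nabla u_\eps(x)&\longrightarrow-v(y)\,U'(t)\,\nu(y),\\
\eps^{s}(-\Delta)^su_\eps(x)&\longrightarrow v(y)\,W(t).
\end{align*}
The three quantities on the left are bounded uniformly in $y$, $t$, and $\eps$.
\end{prop}

The constant in \eqref{poh} comes from the following formula.

\begin{lem}\label{constant}
The profiles \eqref{profiles} satisfy
\[\int_{-1}^1U'(t)\,W(t)\,dt=-\frac{\Gamma(1+s)^2}{2}.\]
\end{lem}

For example, when $s=1$ we have $W=-U''$, while $U'(-1)=0$ and $U'(1)=1$, so the integral is $-1/2$.

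\section{Behavior of $u_\eps$ near $\partial\Omega$}\label{sec3}

The point of this section is that every derivative can be placed on $\rho$, so that only the values of $u$ matter.

\begin{proof}[Proof of Proposition \ref{strip}]
Extend $v$ to a bounded continuous function on $\R^n$, so that $u=d^sv$ in $\R^n$.
Write $\nu=\nu(y)$.
For each $\zeta\in\R^n$ we have $d(y-\eps\zeta)\leq\eps|\zeta|$.
Moreover $d(y-\eps\zeta)/\eps\to(\zeta\cdot\nu)_+$, because $d$ is the positive part of the signed distance to $\partial\Omega$, whose gradient at $y$ is $-\nu$.
Taking $\zeta=t\nu+z$, we obtain for every $z\in\R^n$
\[\eps^{-s}|u(x-\eps z)|\leq\|v\|_{L^\infty}(1+|z|)^s,\qquad\eps^{-s}u(x-\eps z)\longrightarrow v(y)\,(t+z\cdot\nu)_+^s.\]
Hence, whenever $(1+|z|)^s\psi(z)$ is integrable, dominated convergence gives
\begin{equation}\label{blowup}
\eps^{-s}\int_{\R^n}\psi(z)\,u(x-\eps z)\,dz\longrightarrow v(y)\int_{\R^n}\psi(z)\,(t+z\cdot\nu)_+^s\,dz,
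\end{equation}
and the left-hand side is bounded uniformly in $y$, $t$, and $\eps$.

Take $\psi=\rho$, $\psi=\nabla\rho$, and $\psi=K$; the last choice is allowed by \eqref{decay}.
The integral on the left of \eqref{blowup} is then $u_\eps(x)$, $\eps\nabla u_\eps(x)$, and $\eps^{2s}(-\Delta)^su_\eps(x)$, respectively.
Since $\rho$ and $K$ are radial, the integral on the right is $U(t)$, $-U'(t)\nu$, and $W(t)$, respectively, after an integration by parts in the second case.
\end{proof}

\section{Proof of the identities}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{thGrubb}, $v=u/d^s$ belongs to $C(\overline\Omega)$.
Let $g$ equal $(-\Delta)^su$ in $\Omega$ and $0$ outside, and set
\[\Omega_\eps=\{d>\eps\},\qquad S_\eps=\{\dist(\cdot,\partial\Omega)\leq\eps\}.\]
The function $u_\eps$ is smooth and supported in $\Omega_\eps\cup S_\eps$.
Thus \eqref{scaling} reads
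\begin{equation}\label{split}
\int_{\Omega_\eps}Au_\eps\,(-\Delta)^su_\eps\,dx+\int_{S_\eps}Au_\eps\,(-\Delta)^su_\eps\,dx=0.
\end{equation}
We let $\eps\downarrow0$ in each term.

\emph{The interior.}
If $x\in\Omega_\eps$, then $\rho_\eps(x-\cdot)\in C^\infty_c(\Omega)$, and the equation gives $(-\Delta)^su_\eps(x)=(\rho_\eps*g)(x)$.
Therefore $\chi_{\Omega_\eps}(-\Delta)^su_\eps$ is bounded by $\|g\|_{L^\infty}$ and tends to $g$ a.e.\ in $\Omega$.
Since $u\in H^s(\R^n)\subset H^1(\R^n)$ has compact support, $u$ and $\nabla u$ are integrable, and so $Au_\eps\to Au$ in $L^1(\Omega)$.
It follows that the first term of \eqref{split} tends to
\begin{equation}\label{interior}
\int_\Omega Au\,(-\Delta)^su\,dx.
\end{equation}

\emph{The strip.}
For small $\eps$, parametrize $S_\eps$ by $x=y-\eps t\nu(y)$, with $y\in\partial\Omega$ and $|t|\leq1$.
Then $dx=\eps\,(1+O(\eps))\,dt\,d\sigma(y)$.
By Proposition \ref{strip},
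\[\eps^{1-s}Au_\eps(x)\longrightarrow-v(y)\,U'(t)\,(y\cdot\nu),\qquad\eps^s(-\Delta)^su_\eps(x)\longrightarrow v(y)\,W(t),\]
with uniform bounds.
By dominated convergence and Lemma \ref{constant}, the second term of \eqref{split} tends to
\begin{equation}\label{boundary}
-\int_{-1}^1U'W\,dt\int_{\partial\Omega}v^2\,(y\cdot\nu)\,d\sigma=\frac{\Gamma(1+s)^2}{2}\int_{\partial\Omega}v^2\,(y\cdot\nu)\,d\sigma.
\end{equation}

Hence \eqref{interior} and \eqref{boundary} add up to zero, which is \eqref{poh}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{parts} and \ref{semilinear}]
By translation invariance, \eqref{poh} also holds with the vector field $x+e_i$ in place of $x$.
Subtracting the two identities gives Corollary \ref{parts} for $w=u$, and polarization gives the general case.
For Corollary \ref{semilinear}, insert
\[\int_\Omega(x\cdot\nabla u)f(u)\,dx=\int_{\R^n}x\cdot\nabla F(u)\,dx=-n\int_\Omega F(u)\,dx\]
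into \eqref{poh}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{constant}}

Complex powers are taken with their principal values, and vertical lines are oriented upwards.

\begin{proof}[Proof of Lemma \ref{constant}]
Let $m(p)=\int_{\R^n}\rho(z)e^{pz_n}dz$.
This function is entire and even, with $m(0)=1$.
Integration by parts shows that
\begin{equation}\label{PW}
|m(p)|\leq C_Ne^{|\re p|}(1+|p|)^{-N}\qquad\textrm{for every }N.
\end{equation}

The Laplace transform of $t_+^s$ is $\Gamma(1+s)p^{-1-s}$.
Since $U$ is smooth, vanishes for $t\leq-1$, and grows polynomially together with $U'$, we deduce that
\begin{equation}\label{LaplaceU}
\int_\R U'(t)e^{-pt}dt=p\int_\R U(t)e^{-pt}dt=\Gamma(1+s)\,p^{-s}m(p)\qquad(\re p>0).
\end{equation}

We claim that, for every $c\geq0$,
\begin{equation}\label{formulaW}
W(t)=-\frac{\Gamma(1+s)}{2\pi i}\int_{\re p=c}p^{s-1}m(p)\,e^{-pt}\,dp.
\end{equation}
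For $a>0$, Fourier inversion gives the absolutely convergent formula
\[r_+^s\,e^{-ar}=\frac{\Gamma(1+s)}{2\pi}\int_\R\frac{e^{i\tau r}}{(a+i\tau)^{1+s}}\,d\tau.\]
Put $r=t+z_n$ and integrate against $K(z)$, using $\int K(z)e^{i\tau z_n}dz=|\tau|^{2s}m(i\tau)$.
Then let $a\downarrow0$.
Dominated convergence applies on the left by \eqref{decay}, and on the right with the majorant $|\tau|^{s-1}|m(i\tau)|$.
We get
\[W(t)=\frac{\Gamma(1+s)}{2\pi}\int_\R\frac{|\tau|^{2s}}{(i\tau)^{1+s}}\,m(i\tau)\,e^{i\tau t}\,d\tau.\]
As $|\tau|^{2s}=(i\tau)^s(-i\tau)^s$, the fraction in the integrand equals $-p^{s-1}$ with $p=-i\tau$.
This proves \eqref{formulaW} for $c=0$.
The integrand of \eqref{formulaW} is holomorphic in $\{\re p>0\}$, is $O(|p|^{s-1})$ at the origin, and decays rapidly in vertical strips by \eqref{PW}.
So Cauchy's theorem gives \eqref{formulaW} for all $c>0$.

By \eqref{PW} and \eqref{formulaW}, $|W(t)|\leq Ce^{c(1-t)}$ for all $c\geq1$, and hence $W(t)=0$ for $t>1$.
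The product $U'W$ is thus supported in $[-1,1]$.
Using \eqref{formulaW} with $c=1$, Fubini's theorem, and \eqref{LaplaceU}, we find
\[\int_{-1}^1U'W\,dt=\int_\R U'W\,dt=-\Gamma(1+s)^2\,I,\qquad I=\frac1{2\pi i}\int_{\re p=1}\frac{m(p)^2}{p}\,dp.\]
The function $m(p)^2/p$ is odd, so the same integral over $\re p=-1$ equals $-I$.
The two integrals differ by the residue at the origin, which is $m(0)^2=1$.
Therefore $I=1/2$.
\end{proof}

\end{document}
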